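\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Duni}{\cD_{\mathrm{uni}}}

\title{Out of Sight, Out of Mind:\\[0.2em] Tight Bounds for Card Guessing against an Adaptive Dealer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the card guessing game, a Dealer reveals a deck of $n$ distinct cards one at a time, and a Guesser with $m\le n$ bits of memory tries to name each card before it is shown. By following $m$ fixed cards she makes $H_m=1+\frac12+\dots+\frac1m$ correct guesses in expectation against any Dealer. Menuhin and Naor gave an adaptive Dealer who holds her to $\ln m+2\ln\log n+O(1)$, and a Dealer who does not know $m$ and holds her to $(1+o(1))\ln m+8\ln\log n+O(1)$.

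We determine the value of the adaptive game up to an additive constant, for all $1\le m\le n$:
\begin{enumerate}
\item There is an efficient adaptive Dealer against whom no Guesser with $m$ bits scores more than $H_m+4$ in expectation.
\item There is a single efficient Dealer, who does not know $m$, against whom no Guesser with $m$ bits scores more than $H_m+7$ in expectation.
\item The constants cannot be replaced by $o(1)$. For large $m$ and $n\ge 5m/4$, some Guesser with $m$ bits scores at least $H_m+0.02$ against every Dealer.
\end{enumerate}
The first two results allow the Guesser unlimited randomness and computation, and restrict her memory at only one moment of the game.
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{flushright}
\emph{``It's a poor sort of memory that only works backwards.''}\\
---Lewis Carroll, \emph{Through the Looking-Glass}, 1871
\end{flushright}

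A Dealer holds the cards $1,\dots,n$. In each turn he puts one of them face down, a Guesser names a card, and the Dealer's card is shown and thrown away. The Guesser's \emph{score} is the number of turns in which she named the right card. If she remembers everything, she can secure an expected score of $H_n\approx\ln n$, and a shuffled deck allows her no more.

Menuhin and Naor~\cite{MN22} asked what happens when she has only $m$ bits of memory. If the order of the deck is fixed in advance, very little is lost: $O(\log^2 n)$ bits suffice for a score of $\Omega(\log n)$. The picture changes when the Dealer is \emph{adaptive}, that is, when he may choose each card after hearing the earlier guesses. They showed that the best expected score $V(n,m)$ that can be guaranteed against such a Dealer satisfies
\[
H_m\;\le\;V(n,m)\;\le\;\ln m+2\ln\log n+O(1).
\]
The lower bound comes from \emph{subset guessing}, in which the Guesser spends one bit on each of $m$ cards and ignores the others.

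These bounds leave a factor of $\log^2 n$ in the memory needed for a given score. The gap is widest for small memories. When $m\le(\log\log n)^2$, the upper bound is no better than the bound $O(\sqrt m)$ that a shuffled deck already gives~\cite{MN22}, which is exponentially far from $\ln m$.

In this paper we close the gap up to an additive constant, and we show that an additive constant is necessary.

\subsection{Our Results}

Throughout, $m\ge1$. A Dealer is \emph{universal} if his strategy depends on $n$ alone.
\begin{enumerate}
\item For all $m\le n$ we have
\[
H_m\le V(n,m)\le H_m+4 .
\]
Thus guaranteeing a score of $s\le H_n$ takes $\Theta(e^s)$ bits. In particular, coming within a constant of the perfect-memory score takes $\Omega(n)$ bits.
\item One universal Dealer holds every Guesser with $m$ bits to $H_{\min\{m,n\}}+7$, for all $m$ simultaneously. Knowing the size of the Guesser's memory is therefore worth only a constant number of guesses to the Dealer.
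\item Subset guessing is not optimal up to $o(1)$: for large $m$ and $n\ge5m/4$ we have $V(n,m)\ge H_m+0.02$.
\end{enumerate}
Both Dealers take constant time per turn. Table~\ref{tab:results} compares our bounds with the earlier ones. We do not determine the best additive constant.

\begin{table}[h]
\centering
\caption{Expected score with $m\le n$ bits. The first two rows are achieved by a Guesser, and the last four are enforced by a Dealer.}
\label{tab:results}
\small
\begin{tabular}{@{}llll@{}}
\toprule
Guesser & Dealer & Score & Source\\
\midrule
Subset & Any & $H_m$ & \cite{MN22}\\
Forgetful subset & Any & $H_m+0.02$ \ (large $m\le 4n/5$) & Section~\ref{sec:guesser}\\
\midrule
Any & Knows $m$ & $\ln m+2\ln\log n+O(1)$ & \cite{MN22}\\
Any & Universal & $(1+o(1))\ln m+8\ln\log n+O(1)$ & \cite{MN22}\\
Any & Knows $m$ & $H_m+4$ & Section~\ref{sec:known}\\
Any & Universal & $H_m+7$ & Section~\ref{sec:universal}\\
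\bottomrule
\end{tabular}
\end{table}

\subsection{Our Approaches and Techniques}

We keep the outline of the Move-to-the-Back Dealer of~\cite{MN22}. That Dealer plays at random for a while, then sets aside cards that the Guesser names, and finally plays at random again. He sets aside every available card that is named, and returns these cards to play at the end of a short epoch. The Guesser can then name them again, so the analysis has to count her memory anew in every epoch. To compensate, the Dealer starts late, with $\Theta(n/\log n)$ cards left, and stops early, with $\Theta(m\log n)$ cards left. Each choice costs $\ln\log n$.

Our Dealer sets cards aside \emph{rarely}, and does not return them until the end. When he is drawing from $k$ cards, he inspects the guess with probability about $\ell/k$, for a parameter $\ell$ that we call the rate. If the inspected guess is one of the cards he is drawing from, he moves it to the back.

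\begin{theorem}\label{thm:known}
For all $1\le m\le n$ there is an efficient adaptive Dealer against whom every Guesser with $m$ bits of memory has expected score at most $H_m+4$.
\end{theorem}

The proof has two steps. First, every guess is exactly $\ell$ times as likely to be moved as to be correct. So if $N$ cards are moved, the Guesser collects $\E[N]/\ell$ points during this part of the game, and about $\ln(N+\ell)$ points when the Dealer plays out the back. Second, $\E[N]=O(m+\ell)$. Taking $\ell$ of order $m$ gives the theorem.

\paragraph{Restarting the Guesser.}
To bound $N$, we look at the moment when a constant fraction of the deck is left, and replace the Guesser's state by a fixed string. She now knows nothing about the remaining cards, and the probability of a move in any turn is $O(\ell/n)$, whatever she does. This gives an exponential moment bound on $N$. Her real state is one of $2^m$ strings, which costs a factor of $2^m$ in that bound. Her memory is thus counted once for the whole game. This step is an exponential-moment form of the compression arguments of~\cite{MN22}, which also use the state at a single turn.

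\paragraph{Finding the rate.}
A Dealer who does not know $m$ must choose the rate as he goes. Ours keeps a counter $b$ and uses a rate of about $b^2$. The counter goes up at each move, and goes down with probability about $b^2/n$ in each turn. Its fast growth keeps the number of correct guesses bounded, and its decay keeps the average rate proportional to $N$.

\begin{theorem}\label{thm:universal}
For every $n$ there is an efficient adaptive Dealer against whom, for every $m\ge1$, every Guesser with $m$ bits of memory has expected score at most $H_{\min\{m,n\}}+7$.
\end{theorem}

\paragraph{Forgetting on purpose.}
These theorems suggest that $V(n,m)$ might be $H_m+o(1)$. It is not.

\begin{theorem}\label{thm:guesser}
For all sufficiently large $m$ and all $n\ge5m/4$, there is a Guesser with $m$ bits of memory whose expected score against every Dealer is at least $H_m+0.02$.
\end{theorem}

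A subset Guesser needs all of her bits only when about half of her cards have been drawn. Our Guesser follows more than $m$ cards. Just before her memory fills up, she drops some cards that are still in the deck. She chooses them with a covering family, so that the memory saved is worth more than the guesses lost.

\subsection{Related Work}

\paragraph{Card Guessing.}
Diaconis and Graham~\cite{DG81} analyzed optimal guessing against a shuffled deck under several kinds of feedback, and Spiro~\cite{Spiro22} considered an adversarial shuffler. Neither work restricts memory. The memory bounded game, subset guessing, universal Dealers, and the idea of moving guessed cards to the back are all due to Menuhin and Naor~\cite{MN22}. As far as we know, their bounds for adaptive Dealers have not been improved; they are the ones quoted in~\cite{Stoeckl23,Magen24}. In a later paper~\cite{MN25} the same authors restrict the Dealer instead, and show that a Dealer with $m$ bits concedes $\Theta(n/m+\log m)$ points to an unrestricted Guesser.

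\paragraph{Adversarial streams and missing items.}
Card guessing is one of several problems that separate adversarially robust streaming~\cite{BJWY20} from oblivious streaming; see also~\cite{KMNS21}. Chakrabarti, Ghosh and Stoeckl~\cite{CGS22} proved such separations through the subset avoidance problem, in which a short message must let its receiver name many elements outside the sender's set. Our bound on the number of moves is an interactive statement of the same kind. Subset avoidance also underlies lower bounds for missing item finding~\cite{Stoeckl23,Magen24}. In that problem the stream may repeat elements, and every output has to be an element not yet seen.

\paragraph{Mirror Games.}
In the game of Garg and Schneider~\cite{GS19}, two players take turns naming numbers that neither has named before. The first player can draw with high probability using polylogarithmic memory and a secret random matching~\cite{Feige19}, and secrecy is needed for this~\cite{MagN22}. In adaptive card guessing, secrecy is worth at most four points, since subset guessing keeps no secrets.

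\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\binom Uk$ for the family of $k$-element subsets of $U$. The symbol $\log$ denotes the logarithm to base $2$.

\subsection{Harmonic Numbers}

Let $H_j=\sum_{i=1}^j1/i$, with $H_0=0$, and let $\gamma$ be Euler's constant. We have $H_n-H_k\le\ln(n/k)$ for $1\le k\le n$.

\begin{fact}\label{fact:harmonic}
If $J$ is a random nonnegative integer and $m\ge1$, then
\[
\E[H_J]\le H_m+\ln\frac{\E[J]+1}{m+1/2}.
\]
\end{fact}
\begin{proof}
The sequence $H_j-\ln(j+1)$ increases to $\gamma$, and the sequence $H_j-\ln(j+1/2)$ decreases to $\gamma$. Hence $H_J\le\ln(J+1)+\gamma$ and $\gamma\le H_m-\ln(m+1/2)$. Now apply Jensen's inequality.
\end{proof}

\subsection{Binomial Coefficients}

Let $h(p)=-p\log p-(1-p)\log(1-p)$. We use the following standard estimates.

\begin{fact}\label{fact:binomial}
For integers $0<v<u$ we have $2^{u\,h(v/u)}/(u+1)\le\binom uv\le2^{u\,h(v/u)}$. If $v\le u/2$, then also $\sum_{i\le v}\binom ui\le2^{u\,h(v/u)}$.
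\end{fact}

\section{The Card Guessing Game}

\subsection{The players}

\paragraph{Dealer:}
In each turn the Dealer draws a card that he has not drawn before. His choice may depend on his own coins and on all earlier cards and guesses, but not on the current guess. We call him \emph{efficient} if, after $O(n)$ steps of preparation, each turn takes $O(1)$ operations on words of $O(\log n)$ bits. Sampling a uniform integer from a given range counts as one operation.

\paragraph{Guesser:}
A Guesser with $m$ bits of memory has a state in $\zo^m$ and a random string $\omega$ that is independent of the Dealer's coins. Her guess is a function of her state, the turn number and $\omega$. Her next state is a function of these three and of the card just revealed. The functions are arbitrary, and she may read $\omega$ as often as she likes. Since she pays neither for $\omega$ nor for the turn number, this includes all the Guessers of~\cite{MN22}.

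We define $V(n,m)$ as the supremum over such Guessers of the infimum over Dealers of the expected score. Our impossibility results use only the following consequence of the memory bound.

\begin{definition}[Checkpoint]\label{def:checkpoint}
A Guesser has an \emph{$m$-bit checkpoint at turn $\tau$} if there is a string $M\in\zo^m$, determined by $\omega$ and the first $\tau$ cards, such that each guess after turn $\tau$ is a function of $\omega$, of $M$, and of the cards revealed after turn $\tau$ and before that guess.
\end{definition}

We take these functions to be defined on all inputs, extending them arbitrarily if necessary. A Guesser with $m$ bits of memory has an $m$-bit checkpoint at every turn.

\subsection{Basic techniques}\label{sec:basic}

\paragraph{Drawing at random:}
If the Dealer uses fresh coins to draw uniformly from $k$ cards, the guess is correct with probability at most $1/k$. Drawing at random from a deck of $j$ cards until $i$ are left therefore concedes at most $H_j-H_i$ points in expectation.

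\paragraph{Guessing from a known set:}
Suppose that in turn $t$ the Guesser holds a set $A_t$ of cards that are still in the deck, determined by the cards she has seen. She guesses a uniform element of $A_t$ using fresh coins, or an arbitrary card if $A_t$ is empty. These coins are independent of $A_t$ and of the Dealer's card $d_t$. So against any Dealer her expected score is at least
\begin{equation}\label{eq:sure}
\E\Bigg[\sum_{t:\ d_t\in A_t}\frac1{|A_t|}\Bigg].
\end{equation}
In subset guessing, $A_t$ consists of the cards of $[m]$ that have not been drawn. This takes $m$ bits, and the sum in~\eqref{eq:sure} always equals $H_m$.

\section{Beyond Subset Guessing}\label{sec:guesser}

In this section we prove Theorem~\ref{thm:guesser}. The Guesser uses no turn counter and no long lasting randomness. We make no claim about her running time.

\subsection{A covering family}

The next lemma is an instance of the usual random covering argument, as in the type covering lemma of rate-distortion theory~\cite{CK11}.

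\begin{lemma}\label{lem:cover}
For every integer $r\ge1$ there is a family $\cS\subseteq\binom{[24r]}{19r}$ of size at most $2^{0.51r+O(\log (r+1))}$ such that for every $A\in\binom{[24r]}{18r}$, some $S\in\cS$ satisfies $|A\cap S|=15r$.
\end{lemma}
\begin{proof}
Fix $A$, and choose $S\in\binom{[24r]}{19r}$ uniformly. We have $|A\cap S|=15r$ exactly when the complement of $S$ has $3r$ elements inside $A$ and $2r$ outside it. This has probability
\[
q=\binom{18r}{3r}\binom{6r}{2r}\bigg/\binom{24r}{5r}.
\]
Numerically, $24h(5/24)<17.719$, $18h(1/6)>11.700$ and $6h(1/3)>5.509$. By Fact~\ref{fact:binomial}, $\log(1/q)\le0.51r+O(\log(r+1))$.

Let $\cS$ consist of $\lceil24r/q\rceil$ independent samples. The probability that some $A$ has no suitable $S$ is at most $2^{24r}(1-q)^{24r/q}\le2^{24r}e^{-24r}<1$.
\end{proof}

\subsection{Forgetful-Subset Guesser vs.\ Any Dealer}

\begin{definition}[Forgetful-Subset Guesser]
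Fix $r$ and a family $\cS$ as in Lemma~\ref{lem:cover}. The Guesser holds a set $A$, initially $[24r]$. She guesses uniformly from $A$, and removes from $A$ each card that is drawn. At the moment when $|A|$ reaches $18r$, she takes the first $S\in\cS$ with $|A\cap S|=15r$, replaces $A$ by $A\cap S$, and continues as before.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:guesser}]
Let $r=\lfloor m/19.52\rfloor$. Then $24r\le5m/4\le n$, so the Guesser is well defined.

We first count her states. Before the replacement, her state is a subset of $[24r]$ that misses fewer than $6r$ elements. By Fact~\ref{fact:binomial} there are at most $2^{24h(1/4)r}\le2^{19.48r}$ of these. After the replacement, her state is a pair $(S,A)$ with $S\in\cS$ and $A\subseteq S$, and there are $|\cS|\cdot2^{19r}$ such pairs. For large $r$ the total is at most
\[
2^{19.48r}+2^{19.51r+O(\log r)}\le2^{19.52r}\le2^m .
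\]

The set $A$ contains only cards that are in the deck, and every card is eventually drawn. So every Dealer draws from $A$ exactly once at each of the sizes $24r,\dots,18r+1$ and $15r,\dots,1$. By~\eqref{eq:sure}, the expected score is at least
\[
H_{24r}-H_{18r}+H_{15r}=\ln(20r)+\gamma+o(1)=H_m+\ln\frac{20}{19.52}+o(1)
\]
as $m\to\infty$. Since $\ln(20/19.52)>0.024$, the theorem follows.
\end{proof}

\section{Adaptive Dealer}\label{sec:dealer}

We define a family of Dealers in Section~\ref{sec:inspecting}. For every Dealer in the family, we bound the number of cards moved to the back (Sections~\ref{sec:restart} and~\ref{sec:moves}) and express the score in terms of these moves (Section~\ref{sec:correct}). We then choose one member for a known memory size (Section~\ref{sec:known}), and one that works for all memory sizes (Section~\ref{sec:universal}).

\subsection{Inspecting Dealers}\label{sec:inspecting}

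\begin{definition}[Inspecting Dealer]\label{def:dealer}
Let $a\ge3$ be an integer, and put $K=\lceil n/a\rceil$ and $L=K-1$. An \emph{inspecting Dealer} with parameter $a$ plays in three phases.
\begin{enumerate}
\item \textbf{Opening.} Draw uniformly at random until $K$ cards are left. These cards form the \emph{front}. The \emph{back} is empty.
\item \textbf{Middlegame.} Number the turns of this phase $t=1,2,\dots$. Let $F_t$ be the front at the start of turn $t$, and let $k_t=|F_t|$. A \emph{schedule} either ends the phase or sets a \emph{rate} $\ell_t\in\{1,\dots,k_t-1\}$. In the second case:
\begin{enumerate}
\item Draw a uniform card $d_t$ from $F_t$ and remove it from the front.
\item After hearing the guess $g_t$, \emph{inspect} it with probability $\ell_t/(k_t-1)$.
\item If the guess is inspected and $g_t\in F_t\setminus\{d_t\}$, \emph{move} $g_t$ from the front to the back.
\end{enumerate}
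\item \textbf{Endgame.} Merge the front and the back, and draw uniformly at random until the deck is empty.
\end{enumerate}
All draws and inspections use fresh coins. The decision of the schedule in turn $t$ may depend only on which earlier turns had a move, and on private coins of its own that are independent of all the other randomness.
\end{definition}

We use the following notation. The middlegame has $T$ turns, and the endgame has $J$ turns. The indicator of a move in turn $t$ is $X_t$. Finally,
\[
N=\sum_{t=1}^TX_t\qquad\text{and}\qquad\Lambda=\sum_{t=1}^T\frac{\ell_t}{L}.
\]
The size $k_t=K-(t-1)-\sum_{i<t}X_i$ is determined by the earlier moves. A middlegame turn requires $k_t\ge2$, so
\begin{equation}\label{eq:basic}
T\le L\qquad\text{and}\qquad\ell_t\le L .
\end{equation}
Also $n>aL$. If $L=0$, the middlegame is empty and $N=\Lambda=0$.

To implement the Dealer, store the front and the back as adjacent segments of an array, together with the position of each card. A draw, a membership test and a move then take $O(1)$ operations each. Both of our schedules will also take $O(1)$ operations per turn, so both of our Dealers are efficient.

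\subsection{Restarting the Guesser}\label{sec:restart}

Consider an inspecting Dealer, and a Guesser who has an $m$-bit checkpoint at the end of the opening. Throughout this subsection we fix her string $\omega$ and the private coins of the schedule.

The opening ignores the guesses, so $F_1$ is uniform in $\binom{[n]}K$. The course of the middlegame is a function of $F_1$, of the checkpoint string $M$, and of the coins $\xi$ that the Dealer uses for draws and inspections in the middlegame. The coins $\xi$ are independent of the opening.

\begin{definition}[Restarted game]
For $s\in\zo^m$, the \emph{restarted game} $\Gamma_s$ is the middlegame played with the same $F_1$ and $\xi$, but with the fixed string $s$ in place of $M$.
\end{definition}

All the games $\Gamma_s$ are defined on one probability space, and the real middlegame is $\Gamma_M$.

Fix $s$. In $\Gamma_s$, let the \emph{history} $\cH_t$ record, for each middlegame turn before $t$, the card drawn, whether there was an inspection, and whether there was a move. It does not record the opening. The history determines whether $t\le T$. If so, it also determines $k_t$, $\ell_t$, and the guesses $g_1,\dots,g_t$.

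Let $U_t$ be the set of cards in $[n]$ that, in the middlegame turns before $t$, were neither drawn nor named in an inspected guess. This set is also determined by $\cH_t$. Note that it may contain cards that were drawn in the opening.

\begin{claim}\label{clm:uniform}
In $\Gamma_s$, conditioned on any history $\cH_t$ of positive probability, the front $F_t$ is uniform in $\binom{U_t}{k_t}$.
\end{claim}
\begin{proof}
We use induction on $t$. For $t=1$ the history is empty and $U_1=[n]$, so the claim holds.

Assume it for some $t\le T$ and condition on $\cH_t$, which fixes $g_t$. Put $F'=F_t\setminus\{d_t\}$. Given $d_t$, the set $F'$ is uniform among the $(k_t-1)$-subsets of $U_t\setminus\{d_t\}$. The decision to inspect is independent of $(d_t,F')$. There are three cases.
\begin{itemize}
\item There is no inspection. Then $F_{t+1}=F'$ and $U_{t+1}=U_t\setminus\{d_t\}$, and we condition on nothing further about $F'$.
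\item There is an inspection but no move. We condition on $g_t\notin F'$. Then $F_{t+1}=F'$ is uniform among the $(k_t-1)$-subsets of $U_{t+1}=U_t\setminus\{d_t,g_t\}$.
\item There is a move. We condition on $g_t\in F'$. Then $F_{t+1}=F'\setminus\{g_t\}$ is uniform among the $(k_t-2)$-subsets of $U_{t+1}=U_t\setminus\{d_t,g_t\}$.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{clm:move}
In $\Gamma_s$, for every history with $t\le T$,
\[
\Pr[X_t=1\mid\cH_t]\le\frac{\ell_t}{(a-2)L}.
\]
\end{claim}
\begin{proof}
By Claim~\ref{clm:uniform}, given $\cH_t$ the set $F_t\setminus\{d_t\}$ is a uniform $(k_t-1)$-subset of $U_t$. It contains the fixed card $g_t$ with probability at most $(k_t-1)/|U_t|$. The inspection is independent of this event, so
\[
\Pr[X_t=1\mid\cH_t]\le\frac{\ell_t}{k_t-1}\cdot\frac{k_t-1}{|U_t|}=\frac{\ell_t}{|U_t|}.
\]
Each turn removes at most two cards from $U_t$. By~\eqref{eq:basic}, $|U_t|\ge n-2L>(a-2)L$.
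\end{proof}

\subsection{Upper Bound on the Number of Moves}\label{sec:moves}

The following lemma is the only place where the memory bound is used.

\begin{lemma}\label{lem:moves}
Suppose that an inspecting Dealer with parameter $a$ plays against a Guesser who has an $m$-bit checkpoint at the end of the opening. Then for every $z>1$,
\[
\E[N]\cdot\ln z\;\le\;m\ln2+\frac{z-1}{a-2}\cdot\E[\Lambda].
\]
\end{lemma}
\begin{proof}
We may assume that $L\ge1$. Fix $\omega$ and the private coins of the schedule. It suffices to prove the inequality for each such choice and then average. Let
\[
Z=z^N\exp\Big(-\frac{z-1}{a-2}\,\Lambda\Big),
\]
and let $Z_s$ be the same quantity computed in $\Gamma_s$.

In $\Gamma_s$, put $q_t=\ell_t/((a-2)L)$ for $t\le T$, and $q_t=X_t=0$ for $t>T$. Then
\[
Z_s=\prod_{t=1}^Lz^{X_t}e^{-(z-1)q_t}.
\]
The history $\cH_t$ determines $q_t$ and the first $t-1$ factors. By Claim~\ref{clm:move},
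\[
\E\big[z^{X_t}\mid\cH_t\big]\le1+(z-1)q_t\le e^{(z-1)q_t}.
\]
So each factor has conditional expectation at most $1$, and $\E[Z_s]\le1$.

In the real game $Z=Z_M\le\sum_{s\in\zo^m}Z_s$, and hence $\E[Z]\le2^m$. By Jensen's inequality $\E[\ln Z]\le m\ln2$, which is the assertion.
\end{proof}

\subsection{Upper Bound on the Number of Correct Guesses}\label{sec:correct}

We now return to the real game. The next lemma holds for Guessers with any amount of memory.

\begin{lemma}\label{lem:correct}
Against an inspecting Dealer with parameter $a$, every Guesser has expected score at most
\[
\ln a+\E\Bigg[\sum_{t=1}^T\frac{X_t}{\ell_t}\Bigg]+\E[H_J].
\]
\end{lemma}
\begin{proof}
By Section~\ref{sec:basic}, the opening contributes at most $H_n-H_K\le\ln(n/K)\le\ln a$, and the endgame contributes at most $\E[H_J]$.

For a middlegame turn $t$, condition on $\omega$, on the private coins of the schedule, and on everything that happened before the turn. This fixes $F_t$, $\ell_t$ and $g_t$. If $g_t\notin F_t$, the guess can be neither correct nor moved. If $g_t\in F_t$, it is correct with probability $1/k_t$, and it is moved with probability
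\[
\frac{k_t-1}{k_t}\cdot\frac{\ell_t}{k_t-1}=\frac{\ell_t}{k_t}.
\]
In both cases the conditional probability of a correct guess equals the conditional expectation of $X_t/\ell_t$. Summing over $t$ gives the middle term.
\end{proof}

\subsection{A Dealer Who Knows the Memory Size}\label{sec:known}

When $m$ is known, a constant rate is enough.

\begin{definition}
The Dealer $\cD_m$ is the inspecting Dealer with $a=8$ and the following schedule. Let $\ell=\lceil m/2\rceil$. As long as $k_t>\ell$, use the rate $\ell_t=\ell$. Otherwise end the middlegame.
\end{definition}

Theorem~\ref{thm:known} is a special case of the next statement.

\begin{theorem}\label{thm:knownfull}
Let $m\ge1$. Every Guesser with an $m$-bit checkpoint at turn $n-\lceil n/8\rceil$ has expected score at most $H_m+4$ against $\cD_m$.
\end{theorem}
\begin{proof}
By~\eqref{eq:basic} we have $\Lambda\le\ell$. Lemma~\ref{lem:moves} with $z=8$ gives
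\[
\E[N]\le\frac m3+\frac{7\ell}{6\ln8}\le\frac m3+0.562\,\ell .
\]
Since $m\le2\ell$, the middle term in Lemma~\ref{lem:correct} is $\E[N]/\ell\le2/3+0.562<1.229$.

When the middlegame ends, the front has at most $\ell$ cards and the back has $N$. Since $\ell\le(m+1)/2$,
\[
\E[J]+1\le\frac m3+1.562\,\ell+1\le1.115\,m+1.781 .
\]
The ratio $(1.115m+1.781)/(m+1/2)$ decreases with $m$, and it is below $1.931$ at $m=1$. By Fact~\ref{fact:harmonic}, $\E[H_J]\le H_m+0.659$. By Lemma~\ref{lem:correct}, the expected score is at most
\[
\ln8+1.229+H_m+0.659<H_m+4 .\qedhere
\]
\end{proof}

\subsection{Universal Inspecting Dealer}\label{sec:universal}

The two lemmas tell us what a schedule should do. Lemma~\ref{lem:correct} asks for high rates at the moves, so that $\sum_t X_t/\ell_t$ is bounded. Lemma~\ref{lem:moves} asks for a low average rate, $\E[\Lambda]=O(\E[N]+1)$, so that its last term can be absorbed into the left side. Using the rate $j$ until the $j$th move meets the second requirement, but makes the first sum $H_N$. The following schedule meets both.

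\begin{definition}\label{def:universal}
The Dealer $\Duni$ is the inspecting Dealer with $a=14$ and the following schedule. It keeps a \emph{level} $b_t$, with $b_1=1$. If $k_t\le1+\sum_{i<t}X_i$, it ends the middlegame. Otherwise it uses the rate
\[
\ell_t=\min\{b_t(b_t+1),\,k_t-1\}.
\]
At the end of the turn it samples a private uniform number $R_t\in[L]$. It sets $Y_t=1$ if $R_t\le b_t(b_t-1)$ and $Y_t=0$ otherwise, and puts
\[
b_{t+1}=b_t+X_t-Y_t .
\]
\end{definition}

The middlegame of $\Duni$ is written out in Algorithm~\ref{alg:universal}.

\begin{algorithm}[h]
\caption{Middlegame of $\Duni$}\label{alg:universal}
\begin{algorithmic}
\State $F\gets$ the $L+1$ cards left after the opening; \ $B\gets\emptyset$; \ $b\gets1$
\While{$|F|\ge|B|+2$}
\State $k\gets|F|$; \ $\ell\gets\min\{b(b+1),k-1\}$; \ $X\gets0$
\State Draw a uniform card from $F$ and remove it from $F$
\State $g\gets$ the Guesser's guess
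\If{a coin of bias $\ell/(k-1)$ shows heads \textbf{and} $g\in F$}
\State Move $g$ from $F$ to $B$; \ $X\gets1$
\EndIf
\State $Y\gets1$ with probability $\min\{1,b(b-1)/L\}$, and $Y\gets0$ otherwise
\State $b\gets b+X-Y$
\EndWhile
\end{algorithmic}
\end{algorithm}

Since $Y_t=0$ whenever $b_t=1$, the level always lies between $1$ and $N+1$. Given everything before a middlegame turn $t$, the probability that $Y_t=1$ is
\begin{equation}\label{eq:leak}
p_t=\min\Big\{1,\frac{b_t(b_t-1)}L\Big\}.
\end{equation}

We verify the two requirements in turn. Both claims hold for every Guesser, and both are trivial if $L=0$.

\begin{claim}\label{clm:risk}
For the Dealer $\Duni$, we have $\E\big[\sum_{t=1}^TX_t/\ell_t\big]\le3$.
\end{claim}
\begin{proof}
By the definition of the rate,
\begin{equation}\label{eq:split}
\sum_{t=1}^T\frac{X_t}{\ell_t}\le\sum_{t=1}^T\frac{X_t}{k_t-1}+\sum_{t=1}^T\frac{X_t}{b_t(b_t+1)} .
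\end{equation}

Consider the first sum on the right, and suppose that $N\ge1$. At the start of the turn of the last move, the back had $N-1$ cards and the middlegame did not end, so the front had at least $N+1$ cards. The front never grows, so $k_t-1\ge N$ at each of the $N$ moves. The first sum is therefore at most $1$.

For the second sum, let $W_t=1/(b_t(b_t-1))$ if $Y_t=1$, and $W_t=0$ otherwise. Then
\[
\frac{X_t}{b_t(b_t+1)}\le\frac1{b_t}-\frac1{b_{t+1}}+W_t .
\]
Indeed, equality holds when $(X_t,Y_t)$ is $(0,0)$, $(1,0)$ or $(0,1)$. When it is $(1,1)$, the inequality reads $1/(b_t(b_t+1))\le1/(b_t(b_t-1))$. Summing over $t$ bounds the second sum by $1+\sum_{t\le T}W_t$. By~\eqref{eq:leak}, each $W_t$ has conditional expectation at most $1/L$, and $T\le L$. So the second sum in~\eqref{eq:split} has expectation at most $2$.
\end{proof}

\begin{claim}\label{clm:rate}
For the Dealer $\Duni$, we have $\E[\Lambda]\le2\,\E[N]+2$.
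\end{claim}
\begin{proof}
Every integer $b$ satisfies $(b-1)(b-2)\ge0$, which is the same as $b(b+1)\le2b(b-1)+2$. It follows that
\[
\frac{\ell_t}L\le2p_t+\frac2L
\]
when $p_t<1$. When $p_t=1$ this holds as well, because $\ell_t\le L$. Summing over the at most $L$ turns and using~\eqref{eq:leak}, we obtain
\[
\E[\Lambda]\le2\,\E\Bigg[\sum_{t=1}^TY_t\Bigg]+2 .
\]
Finally, $\sum_{t\le T}Y_t=N+1-b_{T+1}\le N$.
\end{proof}

We can now prove Theorem~\ref{thm:universal}, again in a stronger form.

\begin{theorem}\label{thm:universalfull}
Let $m\ge1$. Every Guesser with an $m$-bit checkpoint at turn $n-\lceil n/14\rceil$ has expected score at most $H_{\min\{m,n\}}+7$ against $\Duni$. In expectation, the Dealer moves at most $0.73m+0.87$ cards, and the Guesser makes fewer than $6$ correct guesses before the endgame.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:moves} with $a=14$ and $z=6$, and then Claim~\ref{clm:rate}:
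\[
\E[N]\cdot\ln6\le m\ln2+\frac5{12}\big(2\,\E[N]+2\big).
\]
Since $\ln6-5/6>0.958$, this rearranges to
\[
\E[N]\le0.73\,m+0.87 .
\]
By the proof of Lemma~\ref{lem:correct} and by Claim~\ref{clm:risk}, the opening and the middlegame together contribute at most $\ln14+3<5.64$ to the expected score.

When the middlegame ends, the front has at most $N+1$ cards. So $J\le2N+1$, and
\[
\E[J]+1\le1.46\,m+3.74 .
\]
The ratio $(1.46m+3.74)/(m+1/2)$ decreases with $m$, and it is below $3.47$ at $m=1$. By Fact~\ref{fact:harmonic}, $\E[H_J]\le H_m+1.25$. We also have $H_J\le H_n$ always. The expected score is therefore at most
\[
5.64+H_{\min\{m,n\}}+1.25<H_{\min\{m,n\}}+7 .\qedhere
\]
\end{proof}

\section{Discussion and Open Problems}

\subsection{The Additive Constant}

For large $m$ and $n\ge5m/4$, we have shown that
\[
0.02\le V(n,m)-H_m\le4 .
\]
We expect that neither constant is the best possible. Our Guesser compresses her set only once, and our Dealers use the memory bound at only one turn. We do not know whether the difference has a limit.

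\begin{question}
Does $V(n,m)-H_m$ converge as $m$ and $n/m$ tend to infinity, and if so, to what?
\end{question}

The Guesser of Section~\ref{sec:guesser} searches a covering family of exponential size, which she gets for free.

\begin{question}
Can a Guesser who runs in polynomial time, and whose working space is counted in her $m$ bits, beat $H_m$ by a constant against every Dealer?
\end{question}

\subsection{Two Forgetful Players}

Our Dealers remember the whole deck. In~\cite{MN25} it is the Guesser who has unlimited memory. Little seems to be known between these two extremes.

\begin{question}
Without cryptographic assumptions, and with stored random bits counted as memory, how much memory does a Dealer need in order to hold every Guesser with $m$ bits to $\ln m+O(1)$?
\end{question}

\end{document}
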